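\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\runin}[1]{\medskip\noindent\emph{#1}\par\nopagebreak\medskip}

\begin{document}

\title{A short count of the 4-colorings of the Hamming cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kahn and Park showed that the $d$-dimensional hypercube has asymptotically
\[6e2^N\]
proper 4-colorings, where $N=2^d$. We give a short, self-contained proof of their theorem. In place of graph containers, isoperimetry and entropy, it uses one tail bound, which is obtained from the inequalities of Cauchy--Schwarz and H\"older and applied twice.
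\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement and background}

Let $Q_d$ denote the $d$-dimensional hypercube, $N=2^d$ its number of vertices, and $C_4(Q_d)$ its number of proper colorings with colors $1,2,3,4$. From now on a \emph{coloring} is always one of this kind. Our aim is a simple proof of the following theorem of Kahn and Park \cite{KP}, which settled a conjecture of Engbers and Galvin \cite{EG}.

\begin{thm}\label{main}
As $d\to\infty$, $C_4(Q_d)\sim 6e2^N$. More precisely,
\[C_4(Q_d)=\bigl(1+O(d^2/N)\bigr)\,6e2^N.\]
\end{thm}

\noindent
(The relative error in \cite{KP} is $2^{-\Omega(d)}$. Finer expansions are given in \cite{JK}.)

\runin{Some history}

The first result of this type was the asymptotic count of independent sets in $Q_d$, by Korshunov and Sapozhenko \cite{KS}. Sapozhenko's proof \cite{Sap} introduced the approximation technique now called the graph container method, and Galvin \cite{G} developed it to count 3-colorings.

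Kahn and Park start from a structure theorem of Engbers and Galvin \cite{EG}, which says that a typical coloring has few flaws (defined below). They sort the flaws into several classes and bound the cost of describing each class, using the container lemmas of \cite{Sap,G} and an isoperimetric theorem. They then recover these costs by an entropy argument, partly inspired by Peled and Spinka \cite{PS}. Jenssen and Keevash \cite{JK} later added the cluster expansion to containers and entropy, and treated homomorphisms from even tori to any fixed graph. These are the two proofs of Theorem~\ref{main} that we know of; Park \cite{Park} surveys the area.

\runin{Meaning and lower bound}

A \emph{phase} is one of the six ordered partitions $(C,D)$ of the colors into two pairs. We think of it as assigning $C$ to the even vertices and $D$ to the odd ones. Given a phase and a coloring, a \emph{flaw} is a vertex whose color is not in its assigned pair. The color of a flaw lies in the pair assigned to its neighbors, so
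\begin{equation}\label{forced}
\text{\emph{each non-flaw adjacent to a flaw has the other color of that pair.}}
\end{equation}

This already gives the lower bound in Theorem~\ref{main}. Fix a phase. By \eqref{forced}, a set of $j$ vertices with pairwise distances at least 3 is the set of flaws of exactly $2^{N-dj}=2^N/N^j$ colorings. The number of such sets is $(1-O(j^2d^2/N))N^j/j!$. Summing over $j\le d$, we find $(e-O(d^2/N))2^N$ colorings with at most $d$ flaws.

The six families so obtained barely overlap. Distinct phases $(C,D)$ and $(C',D')$ have $|C\cap C'|\le 1$ and $|D\cap D'|\le 1$. A coloring with at most $d$ flaws for each of them is therefore determined by the positions and colors of those flaws, which leaves only $2^{O(d^2)}$ possibilities. Thus $C_4(Q_d)\ge(1-O(d^2/N))6e2^N$.

\runin{The present approach}

For the upper bound, the earlier proofs must enumerate or approximate large clusters of flaws. We avoid this by showing that, in almost every coloring, all clusters have bounded size. The proof looks at only $O(d^2)$ vertices at a time, and it also produces the phase, so the structure theorem of \cite{EG} is not needed.

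The two inequalities behind the argument are known, though we include their short proofs. Lemma~\ref{chess} is a chessboard estimate in the sense of Fr\"ohlich, Israel, Lieb and Simon \cite{FILS}. It is a special case of Hatami's theorem that hypercubes are weakly norming \cite{Hat}; see Conlon and Lee \cite{CL} for the connection with reflection groups. Lemma~\ref{holder} is a form of the bound of Kahn \cite{Kahn} and Galvin and Tetali \cite{GT}. Chessboard estimates have recently been combined with entropy bounds by Hadas and Peled \cite{HP} and Keevash \cite{Kee}, to prove phase coexistence for the hard-core model on $\mathbb Z^d$. Treating a small fiber as a unit, and comparing palettes along edges, both have precedents in \cite{EG}. What we believe is new is the tail bound that results (Lemma~\ref{tail}) and its use in place of containers.

Section~\ref{setup} states the main lemma and deduces the upper bound from it. Section~\ref{tools} proves the tail bound, and Section~\ref{proof} uses it to prove the main lemma. Section~\ref{more} has a few closing remarks.

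\section{Setting up}\label{setup}

\subsection{Terminology}

We take the vertex set of $Q_d$ to be $\mathbb F_2^d$, with standard basis $e_1,\ldots,e_d$; the edges in \emph{direction} $l$ are the pairs $\{v,v+e_l\}$. The \emph{parity} of a vertex is that of its number of 1's. We write $N(X)$ for the set of vertices with a neighbor in $X$, and $\partial X=N(X)\setminus X$. A coloring is \emph{pure} for a phase if it has no flaws for that phase. So for every $k\ge0$, each phase has $2^{2^k}$ pure colorings of $Q_k$.

A set of vertices (not necessarily of one parity) is \emph{2-linked} if it is connected in the graph that joins vertices at distance 1 or 2. The \emph{2-components} of a set are its maximal 2-linked subsets. We need two easy facts, for fixed $t\ge1$. First,
\begin{equation}\label{linked}
\text{$Q_d$ has $O(Nd^{2t-2})$ 2-linked sets of size $t$,}
\end{equation}
since such a set can be listed so that each vertex after the first is within distance 2 of an earlier one. Second, two vertices have at most two common neighbors, so
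\begin{equation}\label{nbhd}
|N(T)|=td-O(1)\quad\text{and}\quad|\partial T|=td-O(1)\qquad\text{whenever } |T|=t.
\end{equation}

Throughout, $d$ is assumed to be sufficiently large. No attempt is made to optimize constants.

\subsection{Main point}

\begin{lemma}\label{mp}
For all but an $O(1/N)$ fraction of the colorings of $Q_d$, there is a phase for which every 2-linked set of flaws has fewer than $400$ vertices.
\end{lemma}

\begin{proof}[Proof of the upper bound in Theorem~\ref{main}]
Fix a phase. At most $2^{N-|\partial X|}$ colorings have a given set $X$ of flaws: each vertex outside $\partial X$ has two possible colors, and by \eqref{forced} the colors on $X$ determine those on $\partial X$. Distinct 2-components of $X$ are at distance at least 3, so $|\partial X|$ is the sum of $|\partial T|$ over the 2-components $T$ of $X$. Lemma~\ref{mp} therefore gives
\[
(1-O(1/N))\,C_4(Q_d)\le 6\cdot2^N\prod_T\bigl(1+2^{-|\partial T|}\bigr)
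\le 6\cdot 2^N\exp\Bigl[\sum_T2^{-|\partial T|}\Bigr],
\]
where $T$ now runs over all 2-linked sets with $1\le|T|<400$. The singletons contribute $N2^{-d}=1$ to the last sum. By \eqref{linked} and \eqref{nbhd}, the sets of size $t\ge2$ contribute $O((d^2/N)^{t-1})$. Hence the sum is $1+O(d^2/N)$, as required.
\end{proof}

\section{Tools}\label{tools}

In this section $\cE$ and $\cO$ are the sets of even and odd vertices of a cube $Q_m$, with $m\ge2$. Let $H$ be a finite graph with at least one edge, and let $g:V(H)\to(0,\infty)$. Let $h=(h_x)$ be a uniformly random homomorphism from $Q_m$ to $H$, and for $S\subseteq\cE$ put
\[\Lambda(S)=\E\prod_{x\in S}g(h_x).\]

\subsection{Reflection}

\begin{lemma}\label{chess}
For every $S\subseteq\cE$, $\Lambda(S)\le\Lambda(\cE)^{|S|/|\cE|}$.
\end{lemma}

\begin{proof}
Let $c$ be the maximum of $\Lambda(S)^{1/|S|}$ over nonempty $S\subseteq\cE$. Then $\Lambda(S)\le c^{|S|}$ for all $S\subseteq\cE$; call $S$ \emph{tight} if equality holds. It is enough to show that $\cE$ is tight.

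Given $1\le j<m$, split the vertices into classes $V_{00},V_{01},V_{10},V_{11}$ according to their coordinates $j$ and $j+1$. Let $\{s,t\}$ be $\{01,10\}$ or $\{00,11\}$, and let $U$ be the union of the two classes other than $V_s$ and $V_t$. Let $\theta$ fix each vertex of $U$ and add $e_j+e_{j+1}$ to every other vertex. This is a parity-preserving automorphism that exchanges $V_s$ and $V_t$. For $S\subseteq\cE$, let
\[S^s=(S\setminus V_t)\cup\theta(S\cap V_s)\]
be the result of \emph{copying $V_s$ onto $V_t$}, and define $S^t$ symmetrically.

No edge joins $V_s$ to $V_t$. So, given $h|_U$, the restrictions of $h$ and $h\circ\theta$ to $V_s$ are independent and identically distributed. Let $W$ be the product of the $g(h_x)$ over $S\cap U$. Let $\alpha$ and $\beta$ be the conditional expectations, given $h|_U$, of the corresponding products over $S\cap V_s$ and $S\cap V_t$. By Cauchy--Schwarz,
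\[
\Lambda(S)^2=\bigl(\E[W\alpha\beta]\bigr)^2\le\E[W\alpha^2]\,\E[W\beta^2]=\Lambda(S^s)\Lambda(S^t).
\]
Since $|S^s|+|S^t|=2|S|$, it follows that if $S$ is tight then so are $S^s$ and $S^t$.

Now let $\cE_j$ be the set of even vertices supported on the first $j$ coordinates. There is a nonempty tight set, and translating it by one of its members gives a tight set containing $\cE_1=\{0\}$. If a tight set contains $\cE_j$, with $j<m$, then copying $V_{10}$ onto $V_{01}$, and then $V_{00}$ onto $V_{11}$, gives a tight set containing $\cE_{j+1}$. By induction, $\cE_m=\cE$ is tight.
\end{proof}

\subsection{H\"older}

For $\cA\subseteq V(H)$, let $g(\cA)=\sum_{\phi\in\cA}g(\phi)$, and let $\Gamma(\cA)$ be the set of vertices of $H$ adjacent to every member of $\cA$. Put
\[\eta=\max_{\cA\ne\emptyset}\;g(\cA)\,|\Gamma(\cA)|.\]

\begin{lemma}\label{holder}
If there are $Z$ homomorphisms from $Q_m$ to $H$, then
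\[Z\Lambda(\cE)\le\bigl(2^{|V(H)|/m}\,\eta\bigr)^{|\cE|}.\]
\end{lemma}

\begin{proof}
We follow Lubetzky and Zhao \cite{LZ} in using the iterated H\"older inequality of Finner \cite{Fin}. Summing first over the values at odd vertices gives
\[
Z\Lambda(\cE)=\sum_{\omega\in V(H)^{\cE}}\;\prod_{x\in\cE}g(\omega_x)\prod_{u\in\cO}F_u,
\qquad F_u=|\Gamma(\{\omega_x:x\sim u\})|.
\]
Each variable $\omega_x$ occurs in exactly $m$ of the factors $F_u$. Apply H\"older's inequality to the sum over $\omega_x$, with weights $g$ and all exponents equal to $m$. This replaces each of those factors $F$ by $(\sum_{\omega_x}g(\omega_x)F^m)^{1/m}$. Doing so for every $x$ in turn, we get
\[
Z\Lambda(\cE)\le\Bigl(\sum_{\phi_1,\ldots,\phi_m\in V(H)}g(\phi_1)\cdots g(\phi_m)\,|\Gamma(\{\phi_1,\ldots,\phi_m\})|^m\Bigr)^{|\cO|/m}.
\]
For each of the fewer than $2^{|V(H)|}$ nonempty sets $\cA$, the terms with $\{\phi_1,\ldots,\phi_m\}=\cA$ contribute at most $g(\cA)^m|\Gamma(\cA)|^m\le\eta^m$.
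\end{proof}

\subsection{A tail bound}

From here on, $f$ is a uniformly random coloring of $Q_d$. Setting aside any $k$ of the coordinates identifies $Q_d$ with $Q_m\times Q_k$, where $m=d-k$. For $x\in Q_m$ we then write $f_x$ for the coloring $a\mapsto f(x,a)$ of $Q_k$.

\begin{lemma}\label{tail}
Fix $k\ge0$ and $p>0$, and let $d$ be large. Let $\cB$ be a set of colorings of $Q_k$ that contains, for each phase, at most a $p$ fraction of the pure colorings. If $S$ is a set of vertices of $Q_m$, all of the same parity, and $Y=|\{x\in S:f_x\in\cB\}|$, then
\[\pr\bigl(Y\ge\tfrac32p|S|\bigr)\le e^{-p|S|/12}.\]
\end{lemma}

\noindent
Note that $\cB$ may contain all the colorings that are not pure for any phase.

\begin{proof}
By symmetry we may assume $S\subseteq\cE$. Let $H$ be the graph on the colorings of $Q_k$ in which two colorings are adjacent if they differ at every vertex. Then $(f_x)$ is a uniformly random homomorphism from $Q_m$ to $H$. Let $g$ be $4/3$ on $\cB$ and 1 elsewhere, and put $n=2^k$. We claim that
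\begin{equation}\label{eta}
\eta\le(1+p/3)\,4^n.
\end{equation}

Given a nonempty $\cA\subseteq V(H)$, let $L_a=\{\phi(a):\phi\in\cA\}$ for $a\in Q_k$. Members of $\Gamma(\cA)$ avoid $L_a$ at $a$, so
\[|\cA|\le\prod_a|L_a|\qquad\text{and}\qquad|\Gamma(\cA)|\le\prod_a(4-|L_a|).\]
There are three cases.
\begin{itemize}
\item Some $|L_a|\ne2$. Then $|L_a|(4-|L_a|)\le3$, so $|\cA||\Gamma(\cA)|\le\frac34\cdot4^n$.
\item All $|L_a|=2$, but $L_a\cap L_b\neq\emptyset$ for some edge $ab$. Then at most three of the four pairs in $L_a\times L_b$ are proper, so again $|\cA||\Gamma(\cA)|\le\frac34\cdot4^n$.
\item All $|L_a|=2$, and the lists at the ends of each edge are complementary. Since $Q_k$ is connected, the members of $\cA$ are then all pure for one phase. So $g(\cA)\le(1+p/3)2^n$ and $|\Gamma(\cA)|\le2^n$.
\end{itemize}
As $g(\cA)\le\frac43|\cA|$, each case gives \eqref{eta}.

The pure colorings of $Q_d$ show that $Z=C_4(Q_d)\ge2^N=(4^n)^{|\cE|}$. Combining this with Lemmas~\ref{chess} and~\ref{holder} and with \eqref{eta}, we have
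\[
\E(4/3)^Y=\Lambda(S)\le\bigl(2^{|V(H)|/m}(1+p/3)\bigr)^{|S|}\le e^{(p/3+o(1))|S|},
\]
where we used that $H$ is fixed while $m\to\infty$. The lemma now follows from Markov's inequality, since $\frac32\ln\frac43-\frac13>0.09>\frac1{12}$.
\end{proof}

\section{Proof}\label{proof}

\subsection{Orientation}

By itself, Lemma~\ref{holder} loses a factor $2^{O(N/d)}$, far too much for Theorem~\ref{main}. Lemma~\ref{chess} shares this loss among the vertices, so that a statement about a set $S$ pays only $2^{O(|S|/d)}$. This is why Lemma~\ref{tail} is effective for small $S$. Once $|S|$ is a large multiple of $d$, it is strong enough for a union bound over the whole cube.

We use it twice. With $|S|$ of order $d^2$, it gives a phase whose flaws have small density near every vertex. With $|S|$ of order $d$, it shows that vertices with nearly monochromatic neighborhoods form only bounded clusters. A few lines of counting then prove Lemma~\ref{mp}.

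\subsection{Finding the phase}

\begin{claim}\label{phase}
With probability $1-e^{-\Omega(d^2)}$, there is a phase for which every vertex has at most $d^2/100$ flaws at distance $2$ from it.
\end{claim}

\begin{proof}
Write $Q_d=Q_m\times Q_5$. The \emph{palette} $\pi(x)$ of $x\in Q_m$ is the ordered pair consisting of the sets of colors used by $f$ on the even vertices and on the odd vertices of $\{x\}\times Q_5$, with parity taken in $Q_d$. Call an edge $xy$ of $Q_m$ \emph{smooth} if $\pi(x)=\pi(y)$ and this palette is a phase, and \emph{rough} otherwise.

Whether $xy$ is rough depends only on the coloring of the 6-cube $\{x,y\}\times Q_5$, and is unaffected by exchanging the roles of even and odd. A pure coloring of this cube makes $xy$ rough only if one of the four 16-element sets defining $\pi(x)$ and $\pi(y)$ is monochromatic. In each phase, the fraction of pure colorings for which this happens is at most $4\cdot2^{-15}<0.001$.

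Fix $x\in Q_m$ and a direction $l\le m$. Consider the $\binom{m-1}{2}$ edges in direction $l$ at the vertices $x+e_i+e_j$, where $i,j,l$ are distinct. If we set aside coordinate $l$ together with the last five, these edges become distinct vertices of $Q_{m-1}$, all of one parity. So Lemma~\ref{tail}, with $k=6$ and $p=0.001$, shows that with probability $1-e^{-\Omega(d^2)}$ at most a $0.0015$ fraction of them are rough. By a union bound, with probability $1-e^{-\Omega(d^2)}$ this holds for all $x$ and $l$. Fix any $f$ for which it does.

In the rest of the proof, probabilities refer to independent uniform indices $i,j,i',j'$ from $\{1,\ldots,m\}$. Put $\xi=e_i+e_j$ and $\eps=0.002$. For fixed $l$, the chance that $i,j,l$ are not distinct is at most $3/m$. Hence, for all $x$ and $l$,
\begin{equation}\label{rough}
\pr\bigl(\{x+\xi,\;x+\xi+e_l\}\text{ is rough}\bigr)\le\eps.
\end{equation}

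For $x\in Q_m$, consider the walk
\[
x+e_i+e_j,\quad x+e_i+e_j+e_{i'},\quad x+e_j+e_{i'},\quad x+e_j+e_{i'}+e_{j'},\quad x+e_{i'}+e_{j'}.
\]
Each of its four edges has the form in \eqref{rough}, with a direction that is independent of the two indices playing the role of $i$ and $j$. So with probability at least $1-4\eps$ all four are smooth, in which case the two ends of the walk have the same palette, and that palette is a phase. Fixing the most favorable $i',j'$, we obtain a phase $\Pi(x)$ with
\begin{equation}\label{local}
\pr\bigl(\pi(x+\xi)\ne\Pi(x)\bigr)\le4\eps.
\end{equation}

If $y=x+e_l$, then by \eqref{rough} and \eqref{local} the equalities
\[\Pi(x)=\pi(x+\xi)=\pi(y+\xi)=\Pi(y)\]
all hold with probability at least $1-9\eps>0$. Thus $\Pi(x)$ is the same phase $\Pi$ for every $x$.

Finally, consider the vertices at distance 2 from a given vertex $(x,a)$ of $Q_d$. At most $5d$ of them differ from it in one of the last five coordinates. The others have the form $(x+e_i+e_j,a)$, and such a vertex can be a flaw for $\Pi$ only if $\pi(x+e_i+e_j)\ne\Pi$. By \eqref{local}, this occurs for at most $2\eps m^2$ unordered pairs $\{i,j\}$. The claim follows, as $2\eps m^2+5d\le d^2/100$.
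\end{proof}

\subsection{Locked vertices}

Call a vertex \emph{locked} if some color appears on at least $4d/5$ of its neighbors. (This notion does not involve a phase.)

\begin{claim}\label{locked}
With probability $1-O(1/N)$, every 2-linked set of locked vertices has fewer than $400$ members.
\end{claim}

\begin{proof}
Fix a color $c$ and a set $T$ of 50 vertices of the same parity, and let $S=N(T)$. By \eqref{nbhd}, $|S|\ge48d$. If each vertex of $T$ has at least $4d/5$ neighbors of color $c$, then all but at most $10d\le|S|/4$ vertices of $S$ have color $c$. By Lemma~\ref{tail}, with $k=0$, $\cB=\{c\}$ and $p=1/2$, this has probability at most $e^{-|S|/24}\le e^{-2d}$.

If the conclusion of the claim fails, then there is a 2-linked set of exactly 400 locked vertices. Some 50 of these have the same parity and are locked by the same color. By \eqref{linked}, the probability of failure is therefore at most $Nd^{O(1)}e^{-2d}$, which is $O(1/N)$ because $e^2>4$.
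\end{proof}

\subsection{Finishing}

\begin{proof}[Proof of Lemma~\ref{mp}]
Suppose $f$ satisfies the conclusions of Claims~\ref{phase} and~\ref{locked}, and use the phase given by the former. By the latter, it is enough to show that every flaw is locked.

Call a vertex \emph{crowded} if more than $d/5$ of its neighbors are flaws. By \eqref{forced}, a flaw that is not crowded is locked. So it is enough to show that no vertex is crowded.

Suppose $v$ is crowded. Any set of neighbors of $v$ is 2-linked, so fewer than 400 neighbors of $v$ are locked. Hence at least $d/5-400$ of the flaws adjacent to $v$ are not locked, and so are themselves crowded. Each of these is adjacent to at least $d/5-1$ flaws at distance 2 from $v$. A vertex at distance 2 from $v$ is adjacent to exactly two neighbors of $v$, so the number of flaws at distance 2 from $v$ is at least
\[\tfrac12(d/5-400)(d/5-1)>d^2/100.\]
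This contradicts the choice of the phase.
\end{proof}

\section{Other numbers of colors}\label{more}

Lemmas~\ref{chess} and~\ref{holder} hold for any target graph, and the three cases in the proof of Lemma~\ref{tail} use little more than the fact that $\ell(4-\ell)$ has a unique maximum. We expect the same outline to bound the size of flaw clusters for $q$-colorings with any fixed even $q$, but we do not claim this here. For odd $q$, Claim~\ref{locked} would need a different formulation: when $q=3$, for instance, monochromatic neighborhoods are typical on one side of the cube. The asymptotics for every fixed $q$, including the cases $q=5,6$ conjectured in \cite{KP}, are known from \cite{JK}.

\end{document}
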